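\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\NQ}{\mathrm{NQ}}

\title{Non-quasiperiodic words and quasi-Sturmian subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lev\'e and Richomme proved that the non-quasiperiodic Sturmian words are the Lyndon ones. We treat all recurrent aperiodic words over finite alphabets. The subshift of such a word contains finitely many non-quasiperiodic words if the word is quasi-Sturmian, and continuum many otherwise. It contains exactly two if and only if the word is Sturmian. We also determine all the subshifts of recurrent aperiodic words in which the non-quasiperiodic words are the Lyndon words.

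\medskip
\noindent Keywords: quasiperiodicity, Sturmian words, quasi-Sturmian words, Lyndon words, special factors
\end{abstract}

\section{Introduction}

A word is quasiperiodic when the occurrences of a shorter word, called a quasiperiod, cover all its positions. This notion is due to Apostolico and Ehrenfeucht \cite{AE} for finite words and to Marcus \cite{Mar} for infinite words. Lev\'e and Richomme \cite[Theorems 5.6 and 6.5]{LR} proved that the Sturmian words with no quasiperiod are precisely those that are Lyndon words. So each Sturmian subshift contains exactly two of them.

This result has been developed in several ways. Glen, Lev\'e and Richomme \cite{GLR} described the quasiperiods of all episturmian words, and found non-quasiperiodic episturmian words that are not Lyndon words. Monteil and Marcus \cite{MM} studied multi-scale quasiperiodic words, which are those having infinitely many quasiperiods. Gamard and Richomme \cite{GR} related quasiperiods to right special factors and characterized standard Sturmian words by their quasiperiods. Barbero, Gamard and Grandjean \cite{BGG} described the quasiperiods of biinfinite Sturmian words. On a neighbouring question, de Luca and Zamboni \cite{dLZ} studied which Sturmian words can be factorized over their own prefixes.

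Two questions are not settled by these works. In which subshifts are all words quasiperiodic, up to a few exceptions? In which subshifts are the exceptions precisely the Lyndon words? After some preparation in Sections~\ref{sGen}--\ref{sTrees}, we answer both for the subshift of an arbitrary recurrent aperiodic word over $d$ letters. This includes all infinite minimal subshifts.

The first answer (Theorem~\ref{main}) is a dichotomy. If the word is quasi-Sturmian, that is, if it has $n+k$ factors of length $n$ for all large $n$, then exactly $2k$ explicit words of its subshift fail to be multi-scale quasiperiodic. In every other case, the subshift contains continuum many words with no quasiperiod at all. Moreover there are always at least $2(d-1)$ non-quasiperiodic words, with equality exactly for the complexity $n+d-1$.

The second answer (Theorem~\ref{lyndon}) is an explicit classification over any alphabet. Over two letters it gives the converse of the theorem of Lev\'e and Richomme: their equivalence holds in Sturmian subshifts only. Over three letters it holds exactly for the complexity $n+2$. From four letters on, minimal complexity is sufficient but no longer necessary.

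The proofs do not use decompositions over Sturmian morphisms. They rest on two trees of factors, none of which can be a quasiperiod. The key step (Lemma~\ref{key}) shows that if these trees stop branching, then there is only one right special factor of each large length.

\section{Generalities}\label{sGen}

We refer to \cite{Lot} for the basic notions of combinatorics on words. Throughout the paper, $w$ is a recurrent and aperiodic (that is, not ultimately periodic) infinite word. Its alphabet $A$ has $d$ letters, all of which occur in $w$. Unless otherwise stated, \emph{factor} means factor of $w$, and $P(n)$ is the number of factors of length $n$. A one-sided or two-sided infinite word is \emph{admissible} if all its finite factors are factors of $w$. By recurrence, every factor occurs in an admissible biinfinite word.

As in \cite{LR}, the \emph{subshift} $X(w)$ is the set of infinite words having the same factors as $w$. When $w$ is uniformly recurrent, it is the set of all admissible right infinite words, and no admissible word has a periodic half-line. We denote by $\NQ(w)$ the set of non-quasiperiodic words of $X(w)$.

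Our hypotheses on $w$ exclude only degenerate cases. The subshift of a periodic word consists of periodic words. A non-recurrent word is alone in its subshift, because its long prefixes cannot be extended to the left.

\medskip

A letter $e$ is a \emph{follower} of $y$ if $ye$ is a factor. A factor is \emph{right special} if it has at least two followers. \emph{Left special} factors are defined symmetrically, and a \emph{bispecial} factor is both. A \emph{complete return word} to $y$ is a factor with exactly two occurrences of $y$, one as a prefix and one as a suffix. The complete return words to the empty word $\varepsilon$ are the letters.

If no right special factor began with a given factor $y$, all occurrences of $y$ in $w$ would be followed by the same infinite word, and $w$ would be ultimately periodic. Thus:

\begin{fact}\label{closure}
Each factor $y$ is a prefix of a shortest right special factor $\overline y$, and every occurrence of $y$ in an admissible right infinite word begins an occurrence of $\overline y$. In particular, every admissible right infinite word has infinitely many right special prefixes.
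\end{fact}

There are right special factors of all lengths. By K\"onig's lemma, there exist two distinct letters $a,b$ and a left infinite word $V$ such that $Va$ and $Vb$ are admissible. We fix $a$, $b$ and $V$ from now on, and we write $v_n$ for the suffix of $V$ of length $n$.

\medskip

An infinite word is a \emph{Lyndon word} for a total order $\prec$ on $A$ if it is lexicographically smaller than all its proper suffixes. When no order is specified, we mean a Lyndon word for some order. Lyndon words are not quasiperiodic \cite[Corollary 6.3]{LR}. Each prefix of a Lyndon word is the least of its factors of that length, which gives:

\begin{fact}\label{least}
For a given order, the only possible Lyndon word in $X(w)$ is the least admissible right infinite word. If $w$ is uniformly recurrent, this word is indeed a Lyndon word of $X(w)$. If $ye$ is a prefix of it and $e'\neq e$ is another follower of $y$, then $e\prec e'$.
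\end{fact}

\section{Quasi-Sturmian words}\label{sQS}

The word $w$ is \emph{quasi-Sturmian} if there is an integer $k$ such that $P(n)=n+k$ for all large $n$. We then denote by $n_0$ the least positive integer such that $P(n)=n+k$ for all $n\geq n_0$. Since $P$ is strictly increasing, $k\geq d-1$, with equality if and only if $P(n)=n+d-1$ for all $n\geq1$. Sturmian words are the case $k=1$.

\begin{theorem}[\cite{Cas}, see also \cite{Cov}]\label{cass}
An infinite word is quasi-Sturmian if and only if it has a suffix $f(s)$, where $s$ is a Sturmian word over $\{a,b\}$ and $f$ is a morphism with $f(ab)\neq f(ba)$.
\end{theorem}

In particular, recurrent quasi-Sturmian words are uniformly recurrent.

Assume in the rest of this section that $w$ is quasi-Sturmian. For $n\geq n_0$, the word $v_n$ is the only right special factor of length $n$, and its only followers are $a$ and $b$. There is also a unique left special factor of length $n$, and these factors are prefixes of a single infinite word $C$. If $y$ is left special then so is $\overline y$, so there are infinitely many bispecial factors. Let $u_0,u_1,\ldots$ be those of length at least $n_0$, by increasing length.

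The next lemma is a form of the classical evolution of Rauzy graphs \cite{AR}. We include a proof because we need the exact lengths.

\begin{lemma}\label{structure}
There exist words $y_a$ and $y_b$ of length $k+1$, beginning respectively with $a$ and $b$ and ending with different letters, such that for every $i\geq0$:
\begin{enumerate}
\item $u_i$ has exactly two complete return words $\alpha_iu_i$ and $\beta_iu_i$, which begin respectively with $u_ia$ and $u_ib$;
\item $\alpha_i\beta_i=u_iy_a$ and $\beta_i\alpha_i=u_iy_b$, and the words $u_iy_au_i$ and $u_iy_bu_i$ are factors with exactly three occurrences of $u_i$ each;
\item $u_{i+1}$ is $\alpha_iu_i$ or $\beta_iu_i$, and consecutive occurrences of $u_{i+1}$ are at distance at most $|u_i|+k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=u_i$ and $n=|u|$. The Rauzy graph of order $n$ has the factors of length $n$ as vertices and those of length $n+1$ as edges. It is strongly connected, and only $u$ has more than one incoming or outgoing edge. So it consists of two cycles meeting at $u$. They give the complete return words $\alpha u$ and $\beta u$. The words $\alpha$ and $\beta$ end with different letters, and $|\alpha|+|\beta|=P(n+1)=n+k+1$.

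Both cycles are used infinitely often by $w$, so $\alpha\beta u$ and $\beta\alpha u$ are factors. Each has three occurrences of $u$. They can be written $uy_au$ and $uy_bu$, with $y_a$ and $y_b$ as in the statement. It remains to prove the third assertion and that $y_a,y_b$ do not depend on $i$.

The word $v_{n+1}$ is the last edge of one of the cycles. By symmetry, assume that it is a suffix of $\alpha u$. Apart from possibly the first one, every occurrence of $v_{n+1}$ in $w$ ends an occurrence of $\alpha u$. So $\alpha u$ is right special, and no $v_j$ with $n<j<|\alpha u|$ is left special. Since $\alpha\alpha u$ and $\beta\alpha u$ are factors, $\alpha u$ is left special. Hence $u_{i+1}=\alpha u$.

The word $\beta u$ does not end with $v_{n+1}$, so it is not right special, and $\beta\beta u$ is not a factor. The occurrences of $u_{i+1}$ start where those of $ua$ do. Therefore $\alpha_{i+1}=\alpha$ and $\beta_{i+1}=\alpha\beta$, which proves the third assertion. Finally
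\[
\alpha_{i+1}\beta_{i+1}=\alpha\,\alpha\beta=u_{i+1}y_a,
\qquad
\beta_{i+1}\alpha_{i+1}=\alpha\,\beta\alpha=u_{i+1}y_b.\qedhere
\]
\end{proof}

It follows that the biinfinite words $Vy_aC$ and $Vy_bC$ are admissible. Pairs of this kind are studied for their own sake in \cite{BLS}. We set
\[
E(w)=\{\,tC \mid t \text{ is a non-empty proper suffix of } y_a \text{ or of } y_b\,\}.
\]
This is a subset of $X(w)$. It has exactly $2k$ elements, because $C$ is not periodic and $y_a,y_b$ end with different letters.

\section{Quasiperiodicity and right special factors}\label{sTrees}

We return to an arbitrary recurrent aperiodic word $w$. Call a non-empty factor $q$ a \emph{cover} if consecutive occurrences of $q$ in $w$ are at distance at most $|q|$. This property depends only on the complete return words to $q$, hence only on the set of factors. The use of return words for quasiperiodicity comes from \cite{GLR}.

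\begin{fact}\label{cover}
The quasiperiods of a word of $X(w)$ are its prefixes that are covers. If $q$ is a cover, then every position of an admissible biinfinite word lies in an occurrence of $q$, and every factor of length at least $|q|$ contains all the letters.
\end{fact}

For the last assertion, note that each letter occurs in $q$, hence occurs with gaps at most $|q|$.

\medskip

For $c\in\{a,b\}$, let $T_c$ be the set of factors having no prefix of the form $v_nc$, $n\geq0$. This set is closed under taking prefixes. It contains $\varepsilon$ and every letter other than $c$. Let $N_c$ be the set of infinite words all of whose prefixes are in $T_c$.

\begin{lemma}\label{tree}
Let $c\in\{a,b\}$ and $t\in T_c$.
\begin{enumerate}
\item If $e$ is a follower of $t$, then $te\in T_c$, unless $t$ is a suffix of $V$ and $e=c$.
\item The word $t$ is a prefix of a word of $N_c$.
\item If $t$ is right special and $te\in T_c$ for only one letter $e$, then $t$ is a suffix of $V$ and its only followers are $a$ and $b$.
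\item The word $t$ is not a cover. Hence $N_c\subseteq\NQ(w)$ when $w$ is uniformly recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion restates the definition. The next two follow from it, since every suffix of $V$ has both $a$ and $b$ as followers. For the last one, extend $Vc$ to an admissible biinfinite word. Any cover has an occurrence containing the position of this letter $c$, and so it begins with some $v_nc$.
\end{proof}

The following lemma will be applied four times. Part of its proof is to show that each long $v_n$ has two complete return words, a property reminiscent of Vuillon's characterization of Sturmian words \cite{Vui}.

\begin{lemma}\label{key}
Let $m\geq0$, and let $t_a\in T_a$ and $t_b\in T_b$ be suffixes of $v_m$. Assume that:
\begin{itemize}
\item[(H1)] the only followers of $v_m$ are $a$ and $b$;
\item[(H2)] for $c\in\{a,b\}$ and for every right special factor $y$ containing $v_m$, each suffix of $y$ that belongs to $T_c$ and begins with $t_c$ is a suffix of $V$.
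\end{itemize}
Then every right special factor containing $v_m$ is a suffix of $V$, and has exactly two followers.
\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{quote}
\emph{If $n\geq m$ and a right special factor $y$ has an occurrence of $v_n$ other than as a suffix, then $y$ contains $v_{n+1}$.}
\end{quote}
By (H1) and symmetry, we may assume that $y$ has a suffix $v_nas$. Let $t$ be the longest suffix of $v_n$ that belongs to $T_b$ and begins with $t_b$. It exists, since $t_b$ is a candidate. By Lemma~\ref{tree}(1), $ta\in T_b$. Let $t'$ be the longest prefix of $tas$ that belongs to $T_b$. Then $t'$ is a suffix of $V$: this follows from (H2) if $t'=tas$, and from Lemma~\ref{tree}(1) otherwise. Since $t'$ begins with $t_b$ and is longer than $t$, the choice of $t$ forces $|t'|>n$. So $t'$ ends with $v_{n+1}$, and the claim is proved.

Let $n\geq m$ and $c\in\{a,b\}$. By the claim, $\overline{v_nc}$ contains $v_{n+1}$, hence a second occurrence of $v_n$. So exactly one complete return word to $v_n$ begins with $v_nc$. By (H1), $v_n$ has exactly two complete return words.

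Now let $y$ be a right special factor containing $v_m$, and let $n$ be the greatest integer such that $y$ contains $v_n$. By the claim, $v_n$ is a suffix of $y$. Suppose that $y\neq v_n$. Then $y$ ends with $ev_n$ for a letter $e$, and $ev_n\neq v_{n+1}$. By recurrence, each of $ev_n$ and $v_{n+1}$ is a suffix of a complete return word to $v_n$. So exactly one complete return word $\rho$ ends with $ev_n$. Apart from possibly the first one, every occurrence of $ev_n$ in $w$ ends an occurrence of $\rho$. As $ev_n$ is right special, so is $\rho$.

By the claim, $\rho$ contains $v_{n+1}$. But the only occurrence of $v_n$ in $\rho$ that is not a prefix is preceded by $e$, a contradiction. Hence $y=v_n$, and (H1) gives its followers.
\end{proof}

\section{Non-quasiperiodic words of a subshift}\label{sMain}

This section leads to the main result, Theorem~\ref{main}. We begin with the quasi-Sturmian case. For Sturmian words, the sets of quasiperiods are already described in \cite{GLR}.

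\begin{proposition}\label{qs}
Let $w$ be quasi-Sturmian.
\begin{enumerate}
\item Every word of $X(w)\setminus E(w)$ has infinitely many quasiperiods.
\item No word of $E(w)$ has a quasiperiod of length $n_0$ or more.
\end{enumerate}
Thus $\NQ(w)$ consists of the words of $E(w)$ that do not begin with a cover of length less than $n_0$.
\end{proposition}

\begin{proof}
Let $|u_i|<n\leq|u_{i+1}|$. Then $v_n$ is a suffix of $u_{i+1}$. By Lemma~\ref{structure}(3), it is a cover as soon as $n\geq|u_i|+k+1$. Moreover $u_{i+1}$ is a suffix of $u_iy_au_i$ or of $u_iy_bu_i$. So if $v_n$ is not a cover, then $v_n=tu_i$ for a non-empty proper suffix $t$ of $y_a$ or of $y_b$.

Let $x\in X(w)$ have finitely many quasiperiods. By Fact~\ref{closure}, infinitely many $v_n$ are prefixes of $x$, and only finitely many of these are covers. Hence, for some fixed $t$ as above, $x$ begins with $tu_i$ for infinitely many $i$. So $x=tC\in E(w)$. This proves the first assertion.

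For the second one, let $x\in E(w)$. For some $c\in\{a,b\}$, consider $z=Vy_cC$, indexed so that $y_c$ occupies the positions $0,\ldots,k$, and such that $x$ is the suffix of $z$ starting at a position $j$ with $1\leq j\leq k$. Suppose that $x$ has a quasiperiod $q$ with $|q|\geq n_0$. Then $q$ has an occurrence in $z$ starting at $j$. By Fact~\ref{cover}, it has another one containing position $0$.

Extend these two occurrences simultaneously, to the left and to the right, as long as they agree. This stops on both sides, because $z$ has no periodic half-line. We obtain two distinct occurrences of a bispecial factor $u_i$, both meeting $\{0,\ldots,k\}$. They lie inside the central factor $u_iy_cu_i$ of $z$, and neither is its prefix or its suffix. So $u_iy_cu_i$ has four occurrences of $u_i$, contrary to Lemma~\ref{structure}(2).
\end{proof}

We now show that nothing similar happens outside the quasi-Sturmian family.

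\begin{lemma}\label{cantor}
If $w$ is uniformly recurrent and not quasi-Sturmian, then $N_a$ or $N_b$ has the cardinality of the continuum.
\end{lemma}

\begin{proof}
Assume that neither has, and let $c\in\{a,b\}$. If every word of $T_c$ were a prefix of two different words of $N_c$, then $N_c$ would be a Cantor set. So some $t\in T_c$ is a prefix of only one word $x$ of $N_c$. Let $t_c$ be a right special prefix of $x$ with $|t_c|\geq|t|$. By Lemma~\ref{tree}(2), all words of $T_c$ beginning with $t_c$ are prefixes of $x$. By Lemma~\ref{tree}(3), those that are right special, including $t_c$, are suffixes of $V$ whose only followers are $a$ and $b$.

Since suffixes of right special factors are right special, Lemma~\ref{key} applies with $m=\max(|t_a|,|t_b|)$. All long enough factors contain $v_m$. So, for large $n$, the only right special factor of length $n$ is $v_n$, and it has two followers. Thus $P(n+1)-P(n)=1$ for large $n$, a contradiction.
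\end{proof}

\begin{lemma}\label{nonunif}
If $w$ is not uniformly recurrent, then $\NQ(w)$ has the cardinality of the continuum.
\end{lemma}

\begin{proof}
Some factor $y$ is avoided by arbitrarily long factors, so no cover contains $y$. By recurrence, there is a factor $yy'y$ with $y'\neq\varepsilon$. Extend it to an admissible biinfinite word. Any cover has an occurrence containing the first letter of $y'$. This occurrence contains neither copy of $y$, so it lies inside $yy'y$. Hence all covers have length at most $M=|yy'y|$.

Take $t\in T_a$ of length $M$. No prefix of $t$ is a cover, so every word of $X(w)$ beginning with $t$ is in $\NQ(w)$. To build continuum many such words, enumerate the factors and start from $t$. At step $i$, use recurrence to extend the current word to a factor containing the $i$th factor. Then extend it to a right special factor, and append either of two followers.
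\end{proof}

\begin{theorem}\label{main}
Let $w$ be a recurrent aperiodic word on $d$ letters.
\begin{enumerate}
\item If $w$ is not quasi-Sturmian, then $X(w)$ contains continuum many non-quasiperiodic words.
\item If $P(n)=n+k$ for all large $n$, then exactly $2k$ words of $X(w)$, namely those of $E(w)$, are not multi-scale quasiperiodic, and
\[
2(d-1)\leq|\NQ(w)|\leq2k.
\]
\item We have $|\NQ(w)|=2(d-1)$ if and only if $P(n)=n+d-1$ for all $n\geq1$. In particular, $|\NQ(w)|=2$ if and only if $w$ is Sturmian.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{tree}(4), \ref{cantor} and~\ref{nonunif}.

By Proposition~\ref{qs}, only the lower bound remains to be proved in the second. Every word of $X(w)$ has a prefix $v_n$ with $n\geq n_0$, followed by $a$ or $b$. So $N_a$ and $N_b$ are disjoint. Each $N_c$ is contained in $\NQ(w)$, and contains a word beginning with any given letter other than $c$. This gives $2(d-1)$ words.

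If $P(n)=n+d-1$, the two bounds coincide. Conversely, assume $|\NQ(w)|=2(d-1)$. Then $w$ is quasi-Sturmian, and each $N_c$ contains exactly one word beginning with each letter other than $c$. By Lemma~\ref{tree}, every non-empty right special word of $T_a\cup T_b$ is a suffix of $V$ whose only followers are $a$ and $b$. Every letter is in $T_a\cup T_b$, so $v_1$ is the only right special letter, and Lemma~\ref{key} applies with $m=1$ and $t_a=t_b=\varepsilon$. Since every non-empty right special factor ends with $v_1$, we get $P(n+1)-P(n)=1$ for all $n\geq1$.
\end{proof}

The words given by Lemma~\ref{cantor} have a stronger property than being non-quasiperiodic. By \cite{dLZ}, an infinite word is a product of its own non-empty prefixes if and only if it has finitely many unbordered prefixes.

\begin{corollary}
Let $w$ be uniformly recurrent and aperiodic. The set of words of $X(w)$ having infinitely many unbordered prefixes is finite if $w$ is quasi-Sturmian. Otherwise it has the cardinality of the continuum.
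\end{corollary}

\begin{proof}
These words are not quasiperiodic \cite[Fact 6.2]{LR}, which settles the first case. For the second, it suffices to show that each $x\in N_c$ is such a word. Suppose that the unbordered prefixes of $x$ have length at most $M$. Some prefix of $x$ longer than $M$ ends with $v_Mc$. Its shortest non-empty border is an unbordered prefix of $x$, so it equals $v_nc$ for some $n<M$. This contradicts $x\in N_c$.
\end{proof}

\section{A connection with Lyndon words}\label{sLyndon}

Say that $w$ has the \emph{Lyndon property} if every word of $\NQ(w)$ is a Lyndon word. The theorem of Lev\'e and Richomme states that Sturmian words have this property. Our aim is to find all the words that have it (Theorem~\ref{lyndon}). We write $B=A\setminus\{a,b\}$.

\begin{lemma}\label{star}
If $w$ has the Lyndon property, then $w$ is quasi-Sturmian, and each word of $T_a\cup T_b$ having both $a$ and $b$ as followers is a suffix of $V$.
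\end{lemma}

\begin{proof}
By Fact~\ref{least}, $\NQ(w)$ has at most $d!$ elements, so $w$ is quasi-Sturmian by Theorem~\ref{main}. Suppose that $t\in T_b$ has followers $a$ and $b$ and is not a suffix of $V$. By Lemma~\ref{tree}, $tb$ is a prefix of some $x\in N_b$, which is a Lyndon word for some order. Since $ta$ is a factor, $b\prec a$. But $x$ has a prefix $v_n$ with $n\geq n_0$, which must be followed by $a$. So $a\prec b$, a contradiction. The case of $T_a$ is symmetric.
\end{proof}

\begin{lemma}\label{allLyndon}
If $w$ has the Lyndon property, then every word of $E(w)$ is a Lyndon word.
\end{lemma}

\begin{proof}
Let $y$ be a right special factor containing a letter $h\in B$, and let $t$ be the suffix of $y$ starting at its last $h$. Let $e\neq h$ be a follower of $t$. If $v_na$ or $v_nb$ is a prefix of $te$, then $v_n$ begins with $h$ and contains $h$ only once. This determines $n$. So $te$ has at most one prefix of this form, and $te\in T_a\cup T_b$. Consequently $te$ is a prefix of a Lyndon word of $X(w)$, for an order in which $h$ is necessarily the least letter. By Fact~\ref{least}, $h$ is not a follower of $t$, nor of $y$.

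Now let $y$ be a right special factor containing all the letters of $B$. By the above, its followers are exactly $a$ and $b$. For each $h\in B$, the suffix of $y$ starting at its last $h$ is in $T_a\cup T_b$, so it is a suffix of $V$ by Lemma~\ref{star}. Hence $y$ ends with the shortest suffix $v_m$ of $V$ that contains all the letters of $B$. (If $B$ is empty, $m=0$.)

Take $t_a=t_b=\varepsilon$. We have just proved (H1), and (H2) follows from Lemma~\ref{star}, since right special factors containing $v_m$ have followers $a$ and $b$. By Lemma~\ref{key}, every right special factor containing all the letters is a suffix of $V$ with two followers.

Let $q$ be a cover. By Fact~\ref{cover}, we deduce that $P(n+1)-P(n)=1$ for all $n\geq|q|$, that is, $|q|\geq n_0$. Proposition~\ref{qs} now gives $\NQ(w)=E(w)$.
\end{proof}

This forces a very particular form for $w$.

\begin{lemma}\label{form}
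If $w$ has the Lyndon property, then it has the same factors as a word $\pi(s)$, where $s$ is a Sturmian word over $\{a,b\}$ and $\pi$ is a morphism of the form
\[
\pi(a)=ap_a,\qquad\pi(b)=bp_b,\qquad p_a,p_b\in B^*.
\]
\end{lemma}

\begin{proof}
Let $t$ be a non-empty proper suffix of $y_a$. Consider a right special prefix $tu$ of $tC$ with $|u|\geq n_0$. The word $u$ is a right special prefix of $C$, so $u=u_i$ for some $i$. Since $tu_i$ is a suffix of $V$ and $t$ ends with the last letter of $\beta_i$, Lemma~\ref{structure} gives $u_{i+1}=\beta_iu_i$. Thus $tu_ib$ is a prefix of $tC$, whereas $tu_ia$ is a factor. By Lemma~\ref{allLyndon}, $tC$ is a Lyndon word, and its order satisfies $b\prec a$. So $t$ does not begin with $a$.

Therefore $a$ occurs exactly once in $y_a$. By Lemma~\ref{structure}(2), it also occurs exactly once in $y_b$. So only one word of $E(w)$, and hence only one word of $N_b$, begins with $a$. Every factor in $aB^*$ belongs to $T_b$. By Lemma~\ref{tree}, if such a factor has a follower in $B$, it has no other follower. It follows that each occurrence of $a$ is followed by the same word $p_a\in B^*$, and then by $a$ or $b$. By symmetry we obtain $p_b$.

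A suffix of $w$ thus equals $\pi(s)$, for a recurrent aperiodic word $s$ over $\{a,b\}$. Likewise $V=\pi(V')$, where $V'a$ and $V'b$ are admissible for $s$. Let $T'_a,T'_b$ be the sets of Section~\ref{sTrees} associated with $s$ and $V'$.

Let $t\in T'_c$ be right special in $s$. A prefix $v_nc$ of $\pi(t)$ would be of the form $\pi(t')c$, with $t'$ a suffix of $V'$ and $t'c$ a prefix of $t$. So $\pi(t)\in T_c$. As $\pi(t)$ has followers $a$ and $b$, it is a suffix of $V$ by Lemma~\ref{star}, and $t$ is a suffix of $V'$. Hence Lemma~\ref{key} applies to $s$ with $m=0$. It shows that $s$ has one right special factor of each length, so $s$ is Sturmian.
\end{proof}

It remains to decide which morphisms $\pi$ are suitable. A Sturmian word contains exactly one of $aa$ and $bb$. Up to exchanging $a$ and $b$, we may assume that $s$ contains $aa$. Let $F$ be the finite set of non-empty suffixes of the three words $p_aa$, $p_ab$ and $p_ba$. Consider the following condition, which involves only $p_a$ and $p_b$.

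\begin{quote}
(C) Each word of $F$ is the lexicographically least element of $F$ for some order on $A$. If it is a suffix of neither $p_aa$ nor $p_ab$, then this holds both for an order with $a\prec b$ and for an order with $b\prec a$.
\end{quote}

\begin{lemma}\label{count}
Let $w$ have the same factors as $\pi(s)$, where $\pi$ has the above form and $s$ is a Sturmian word containing $aa$. Let $r$ be the longest common suffix of $p_a$ and $p_b$. Then $w$ is quasi-Sturmian with $k=|p_a|+|p_b|+1-|r|$. Moreover $X(w)$ contains exactly $2k$ Lyndon words if and only if {\rm(C)} holds.
\end{lemma}

\begin{proof}
By Theorem~\ref{cass}, $w$ is quasi-Sturmian. Let $u$ be a long bispecial factor of $s$, with complete return words $\alpha u$ and $\beta u$. Lemma~\ref{structure} applied to $s$ gives $\alpha\beta=uab$. The word $r\pi(u)$ is bispecial in $w$, and its occurrences correspond to those of $u$ in $s$. So the distances between its consecutive occurrences are $|\pi(\alpha)|$ and $|\pi(\beta)|$. Lemma~\ref{structure} applied to $w$ gives $|r\pi(u)|+k+1=|\pi(uab)|$, whence the value of $k$.

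The set $F$ is the set of factors in $B^*\{a,b\}$, so each word of $X(w)$ has exactly one prefix in $F$. For a given order, the Lyndon word of $X(w)$ begins with the least element $t$ of $F$. Every right special factor containing $a$ or $b$ has exactly $a$ and $b$ as followers. So the Lyndon word is obtained from $t$ by choosing the smaller of $a$ and $b$ at each right special prefix. Lyndon words are thus in bijection with the pairs, formed by $t$ and by the relative order of $a$ and $b$, that arise from an order on $A$.

The set $F$ contains the $2(|p_a|+1)$ words $t'a$ and $t'b$ where $t'$ is a suffix of $p_a$. When one of these is least, the relative order of $a$ and $b$ is forced. The other elements of $F$ are the $|p_b|-|r|$ words $t'a$ where $t'$ is a suffix of $p_b$ longer than $r$. The number of pairs is therefore at most $2(|p_a|+1)+2(|p_b|-|r|)=2k$, with equality exactly when (C) holds.
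\end{proof}

\begin{theorem}\label{lyndon}
For a recurrent aperiodic word $w$ over a finite alphabet $A$, the following assertions are equivalent.
\begin{enumerate}
\item A word of $X(w)$ is non-quasiperiodic if and only if it is a Lyndon word.
\item Every word of $X(w)$ is a Lyndon word or is multi-scale quasiperiodic.
\item For some $k$, we have $P(n)=n+k$ for all large $n$, and $X(w)$ contains exactly $2k$ Lyndon words.
\item There are two letters $a,b$ such that $w$ has the same factors as $\pi(s)$, where $s$ is a Sturmian word over $\{a,b\}$ containing $aa$, and $\pi(a)=ap_a$, $\pi(b)=bp_b$ for words $p_a,p_b$ over $A\setminus\{a,b\}$ satisfying {\rm(C)}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $w$ is quasi-Sturmian, the Lyndon words of $X(w)$ belong to $\NQ(w)\subseteq E(w)$, and $|E(w)|=2k$. So (1) implies (3) by Lemmas~\ref{star} and~\ref{allLyndon}, and (3) implies (2) by Proposition~\ref{qs}. Since Lyndon words are not quasiperiodic, (2) implies (1). Finally, (1) and (3) together imply (4) by Lemmas~\ref{form} and~\ref{count}, and (4) implies (3) by Lemma~\ref{count}.
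\end{proof}

\begin{corollary}\label{small}
Every recurrent word with $P(n)=n+d-1$ for all $n\geq1$ has the Lyndon property. For $d\leq3$, no other recurrent aperiodic word has it. In particular, a binary recurrent aperiodic word has the Lyndon property if and only if it is Sturmian.
\end{corollary}

\begin{proof}
Assume $k=d-1$. There are orders with $a\prec b$ whose least letter is any given letter other than $b$, and symmetrically for $b\prec a$. The resulting $2(d-1)$ Lyndon words differ by their first letter or by the letter following their long right special prefixes. They exhaust $E(w)$, so assertion (3) of Theorem~\ref{lyndon} holds.

For the converse we use assertion (4). If $d=2$, then $p_a=p_b=\varepsilon$. Let $d=3$ and $B=\{h\}$. If $p_a$ or $p_b$ contains $hh$, then $F$ contains $a$, $ha$ and $hha$, and $ha$ is least for no order. So $p_a,p_b\in\{\varepsilon,h\}$, and they are not both empty. Lemma~\ref{count} gives $k=2$ in each case.
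\end{proof}

The restriction $d\leq3$ is needed. Take $A=\{a,b,g,h\}$, $p_a=\varepsilon$ and $p_b=ghg$, so that $F=\{a,b,ga,hga,ghga\}$. Each of $a$, $b$ and $hga$ is least in $F$ when its first letter is least in $A$. When $g$ is least in $A$, the least word is $ga$ if $a\prec h$, and $ghga$ if $h\prec a$. For the three words $ga$, $hga$ and $ghga$, the relative order of $a$ and $b$ is free, so (C) holds. The image of the Fibonacci word by $a\mapsto a$, $b\mapsto bghg$ therefore has the Lyndon property, although $k=4>d-1$.

\begin{thebibliography}{99}

\bibitem{AE} A.~Apostolico, A.~Ehrenfeucht, Efficient detection of quasiperiodicities in strings, \emph{Theoret. Comput. Sci.} 119 (1993), 247--265.

\bibitem{AR} P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, \emph{Bull. Soc. Math. France} 119 (1991), 199--215.

\bibitem{BGG} F.~Barbero, G.~Gamard, A.~Grandjean, Quasiperiods of biinfinite Sturmian words, arXiv:1803.02643.

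\bibitem{BLS} S.~Barbieri, S.~Labb\'e, \v{S}.~Starosta, A characterization of Sturmian sequences by indistinguishable asymptotic pairs, arXiv:2011.08112.

\bibitem{Cas} J.~Cassaigne, Sequences with grouped factors, in \emph{Developments in Language Theory III}, Aristotle University of Thessaloniki, 1998, 211--222.

\bibitem{Cov} E.~M.~Coven, Sequences with minimal block growth II, \emph{Math. Systems Theory} 8 (1975), 376--382.

\bibitem{dLZ} A.~de Luca, L.~Q.~Zamboni, On prefixal factorizations of words, arXiv:1505.02309.

\bibitem{GR} G.~Gamard, G.~Richomme, Determining sets of quasiperiods of infinite words, in \emph{MFCS 2016}, LIPIcs, 40:1--40:13.

\bibitem{GLR} A.~Glen, F.~Lev\'e, G.~Richomme, Quasiperiodic and Lyndon episturmian words, \emph{Theoret. Comput. Sci.} 409 (2008), 578--600.

\bibitem{LR} F.~Lev\'e, G.~Richomme, Quasiperiodic Sturmian words and morphisms, \emph{Theoret. Comput. Sci.} 372 (2007), 15--25. Statement numbers refer to arXiv:cs/0601027.

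\bibitem{Lot} M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Mar} S.~Marcus, Quasiperiodic infinite words, \emph{Bull. EATCS} 82 (2004), 170--174.

\bibitem{MM} T.~Monteil, S.~Marcus, Quasiperiodic infinite words: multi-scale case and dynamical properties, arXiv:math/0603354.

\bibitem{Vui} L.~Vuillon, A characterization of Sturmian words by return words, \emph{European J. Combin.} 22 (2001), 263--275.

\end{thebibliography}

\end{document}
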